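\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\w}{\wedge}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\euso}{\mathfrak{so}}
\newcommand{\euco}{\mathfrak{co}}
\newcommand{\eugl}{\mathfrak{gl}}
\newcommand{\euspin}{\mathfrak{spin}}
\newcommand{\euk}{\mathfrak{k}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Twistors and $3$-plane fields]
      {Twistors and $3$-plane fields:\\ a short proof of Bryant's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
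Bryant attached to each nondegenerate $3$-plane field~$D$ on a
$6$-manifold an $\euso(4,3)$-valued Cartan connection and a split
conformal structure. He identified the fundamental curvature of the
first with the Weyl curvature of the second, showed that it is the only
obstruction to flatness, and characterized the conformal structures that
occur by a reduction to~$\euspin(4,3)$.

This note proves these results without prolongation and without Lie
algebra cohomology. The Koszul formula singles out a metric, and the
first Bianchi identity shows that this metric has a non-null parallel
twistor. The Cartan connection of~$D$ is the classical twistor
connection on the orthogonal complement. The flatness criterion is one
contraction of the second Bianchi identity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In~\cite{Bryant}, Bryant studies $3$-plane fields~$D$ on a
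$6$-manifold~$M$ that are \emph{nondegenerate}, meaning that
$D+[D,D]=TM$. His model is the conformal structure that
Nurowski~\cite{Nurowski} found in Cartan's geometry of $2$-plane fields
in dimension~$5$. Let $H\subset\SO(4,3)$ be the stabilizer of a null
$3$-plane. Bryant's theorem consists of the following statements.

\begin{itemize}
\item[(i)] $D$ determines a split conformal structure, which depends on
two derivatives of~$D$.
\item[(ii)] $D$ determines a principal $H$-bundle $B\to M$ with an
$\euso(4,3)$-valued Cartan connection~$\gamma$. Equivalences of plane
fields correspond bijectively to isomorphisms of the pairs~$(B,\gamma)$.
\item[(iii)] The structure equations of~$\gamma$, which are
\eqref{eq:structure} below, contain a tensor~$\cS^+$ with $48$
components, and $\cS^+$ is the Weyl tensor. It projects to a
section~$\cS$ of the rank~$27$ bundle
$\bigl(S^2D\otimes S^2D^*\bigr)_0\otimes\Lambda^3D^*$.
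\item[(iv)] The vanishing of~$\cS$, the vanishing of~$\cS^+$, and the
local equivalence of~$D$ with the invariant plane field on $\SO(4,3)/H$
are equivalent conditions.
\item[(v)] $\gamma$ is a reduction of the conformal Cartan connection to
$\euspin(4,3)\subset\euso(4,4)$, and every split conformal structure
that has such a reduction comes from a nondegenerate $3$-plane field.
\end{itemize}

The earlier proofs construct~$\gamma$ first. Bryant does so by the
method of equivalence, normalizing torsion and curvature on a tower of
three bundles, and he obtains~(iv) from the identities satisfied by the
derivatives of the curvature. The other route takes~(ii) from Tanaka's
existence theorem~\cite{Tanaka}, and the flatness criterion from
Kostant's theorem and the theory of harmonic curvature~\cite{CS}. One
must then show that the induced conformal connection is normal. This
route is developed by Armstrong~\cite{Armstrong}, Doubrov and
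Slov\'ak~\cite{DS}, and Hammerl and Sagerschnig~\cite{HS}.

The closest of these works to the present one is~\cite{HS}, which
characterizes Bryant's conformal structures by a generic twistor spinor.
There the passage from the spinor to~$D$ is elementary, but the spinor
of a given~$D$ is obtained from the normal Cartan connection of~$D$. The
description $TM=\Lambda^2V$ used below appears in~\cite{DS}. A direct
construction of the conformal class, by way of a partial connection
on~$D$, is given in~\cite{Armstrong}.

In this note the twistor spinor is constructed first, from a Levi-Civita
connection, and everything else is deduced from it. The work consists of
three short calculations on~$M$. The first finds the metric by solving
an equation of the form $r+3h=0$ (Lemma~\ref{lem:metric}). The second
shows that one $1$-form vanishes (Lemma~\ref{lem:trace}). The third
contracts the Bianchi identity with the spinor
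(Proposition~\ref{prop:flat}). No curvature has to be normalized, and
there are no two normality conditions to compare, because $\gamma$ is a
restriction of the conformal connection from the outset. The only
background is classical conformal geometry, which is recalled
in~\S\ref{ssec:spinors}.

Statements (i)--(v) are proved in
Propositions~\ref{prop:twistor}--\ref{prop:spin}, in that order. As
in~\cite{Bryant}, a conformal structure is a line subbundle of
$S^2T^*M$, so $g$ and~$-g$ are conformal. No orientation or spin
structure is assumed.

\section{Twistors and the equivalence problem}

The indices $a,b,c,d,p,q$ run from $0$ to~$3$, and $i,j,k,l,m$ run from
$1$ to~$3$. Repeated indices are summed, and $\epsilon_{ijk}$ and
$\epsilon^{ijk}$ denote the permutation symbol.

\subsection{Spinors in dimension $6$}\label{ssec:spinors}
The material of this subsection is standard and involves no plane field.
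See \cite[Chapter~1]{Besse} for the Riemannian formulae, and
\cite{BC}, \cite[\S1.6]{CS} and~\cite[\S2]{HS} for the rest.

A \emph{spinor bundle} on~$M$ is a real vector bundle~$V$ of rank~$4$
together with an isomorphism $\Lambda^2V\simeq TM$. A \emph{scale} is a
local volume form~$\nu$ on~$V$. It defines a split metric
$g(Z,W)=\nu(Z\w W)$ whose conformal class is independent of~$\nu$.
Locally, every split conformal structure arises in this way. Since
$\eugl(4,\bbR)\simeq\euco(3,3)$, the Levi-Civita connection of~$g$ is
induced by a unique connection~$\nabla$ on~$V$.

Given a frame~$e_a$ of~$V$, write vectors and covectors as skew
matrices, with $Z=\frac12Z^{ab}e_a\w e_b$ and
$\xi(Z)=\frac12\xi_{ab}Z^{ab}$. They act by matrix multiplication as
maps $Z:V^*\to V$ and $\xi:V\to V^*$. For example,
$(u\w v)\lambda=\lambda(v)u-\lambda(u)v$. The covector dual to~$Z$ is
$Z^\flat_{ab}=\frac12\nu_{abcd}Z^{cd}$, and one has the Clifford
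relation
\begin{equation}\label{eq:clifford}
ZW^\flat+WZ^\flat=-g(Z,W)\,\mathrm{I}.
\end{equation}
It follows that $Z\xi\in\eugl(V)$ acts on~$TM$ by
\begin{equation}\label{eq:action}
W\longmapsto Z\xi W+W\xi Z=g(Z,W)\,\xi^\sharp-\xi(Z)\,W-\xi(W)\,Z.
\end{equation}

Let $P$ be the Schouten tensor of~$g$, and put $P_Z=P(Z,\cdot)$. The
\emph{twistor connection} on $\bbT=V\oplus V^*$ is
\begin{equation}\label{eq:connection}
\cD_Z(\chi,\lambda)
 =\bigl(\nabla_Z\chi+Z\lambda,\ \nabla_Z\lambda+P_Z\chi\bigr).
\end{equation}
It preserves the split quadratic form $Q(\chi,\lambda)=\lambda(\chi)$.
Suppose that $\nu$ is replaced by $\pm e^{2f}\nu$, and put
$\Upsilon=\d f$. By \eqref{eq:clifford} and~\eqref{eq:action}, the usual
transformation laws read
\[
\hat\nabla_Z\chi=\nabla_Z\chi-Z\Upsilon\chi,\qquad
\hat\nabla_Z\lambda=\nabla_Z\lambda+\Upsilon Z\lambda,\qquad
\hat P_Z=P_Z-\nabla_Z\Upsilon-\Upsilon Z\Upsilon .
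\]
Hence $(\chi,\lambda)\mapsto(\chi,\lambda+\Upsilon\chi)$ carries $\cD$
to~$\hat\cD$. With these transition maps, $\bbT$, $Q$, $\cD$, the null
subbundle $V^*$ and the quotient $\bbT/V^*=V$ are globally defined and
independent of scale.

By~\eqref{eq:action}, the decomposition
$\euso(\bbT)=\Lambda^2V\oplus\eugl(V)\oplus\Lambda^2V^*$ is the
conformal grading $TM\oplus\euco(TM)\oplus T^*M$. The corresponding
parts of~$\cD$ are the solder form, the Levi-Civita connection and the
Schouten tensor. Thus $\cD$ is the normal conformal Cartan connection,
written in a half-spin representation of~$\euso(4,4)$. If $R$ is the
curvature of~$\nabla$ on~$V$, the curvature of~$\cD$ is
\begin{equation}\label{eq:curvature}
\begin{pmatrix}C&0\\K&-{}^tC\end{pmatrix},\qquad
\begin{aligned}
C(Z,W)&=R(Z,W)+ZP_W-WP_Z,\\
K(Z,W)&=(\nabla_ZP)_W-(\nabla_WP)_Z.
\end{aligned}
\end{equation}
By~\eqref{eq:action} again, $C$ is the Weyl tensor. Its spinor form
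(see~\cite{BC}) is
\begin{equation}\label{eq:weyl}
C(Z,W)^p_a=\Psi^{pq}_{ab}\,(ZW^\flat)^b_q,\qquad
\Psi^{pq}_{ab}=\Psi^{qp}_{ab}=\Psi^{pq}_{ba},\qquad \Psi^{pq}_{aq}=0,
\end{equation}
and $\Psi\otimes\nu$ is independent of scale.

Finally, $s=(\chi,\lambda)$ is parallel as soon as it satisfies the
\emph{twistor equation}
\begin{equation}\label{eq:twistor}
\nabla_Z\chi+Z\lambda=0\qquad\text{for all }Z.
\end{equation}
Indeed, if $\cD s=(0,\rho)$, then $C(Z,W)\chi=Z\rho(W)-W\rho(Z)$.
Multiply on the left by a covector~$\xi$ and contract $\xi$ with~$Z$.
The left side vanishes by~\eqref{eq:weyl}, and \eqref{eq:clifford} gives
$2\rho(W)=W^\flat\sigma$, where $\sigma$ is the metric trace of
$Z\rho(W)$. Substituting this into the definition of~$\sigma$ gives
$2\sigma=-3\sigma$, so $\rho=0$.

\subsection{Adapted metrics}
Now let $D$ be nondegenerate, so that the bracket induces an isomorphism
$\Lambda^2D\to TM/D$. Work locally, and fix a volume form~$\mu$ on~$D$.
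Call a metric~$g$ \emph{$1$-adapted} if
\begin{equation}\label{eq:adapted}
g(X,Y)=0,\qquad g([X,Y],W)=2\mu(X,Y,W)
\end{equation}
for all sections $X,Y,W$ of~$D$. These conditions prescribe $g(W,\cdot)$
for $W\in D$ and nothing more. Thus $1$-adapted metrics exist, have
split signature, and form an affine space over the sections of
$S^2(TM/D)^*$.

Since $D$ is null, $g(\nabla_ZX,Y)$ is tensorial and skew in the
sections $X,Y$ of~$D$. It therefore defines a map $\Pi:TM\to D$ by
\begin{equation}\label{eq:Pi}
\mu(\Pi Z,X,Y)=g(\nabla_ZX,Y).
\end{equation}
(This is the intrinsic torsion of the null plane field, as studied
in~\cite{TC}.) The Koszul formula becomes
\begin{equation}\label{eq:koszul}
\begin{aligned}
g(\Pi Z,[X,Y])={}&X\,g(Y,Z)-Y\,g(X,Z)\\
 &+g([Z,X],Y)+g([Y,Z],X)-g([X,Y],Z).
\end{aligned}
\end{equation}
When $Z$ is a section of~$D$, the right side is
$(2+2-2)\,\mu(Z,X,Y)=g(Z,[X,Y])$. Hence $\Pi$ is a projection onto~$D$.
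Call $g$ \emph{$2$-adapted} if the complement $\ker\Pi$ is also null.

\begin{lemma}\label{lem:metric}
For each $\mu$ there is exactly one $2$-adapted metric.
\end{lemma}

\begin{proof}
The condition on a $1$-adapted~$g$ is the vanishing of
\[
r(Z)=g(Z-\Pi Z,Z-\Pi Z)=g(Z,Z)-2g(\Pi Z,Z),
\]
which is a quadratic form on~$TM/D$. Add to~$g$ a section~$h$ of
$S^2(TM/D)^*$. On the right of~\eqref{eq:koszul} only the last term is
affected, so the bilinear form $g(\Pi\,\cdot,\cdot)$ changes by~$-h$.
Thus $r$ changes to $r+3h$, and $g-\frac13r$ is the unique solution.
\end{proof}

\subsection{A trace identity}
Let $g$ be $2$-adapted. Choose a frame~$X_i$ of~$D$ with
$\mu(X_1,X_2,X_3)=1$, and let $Y^i$ be the frame of $\ker\Pi$ with
$g(X_i,Y^j)=\delta^j_i$. Define a coframing by
$Z=\omega^i(Z)X_i-\theta_i(Z)Y^i$. By~\eqref{eq:Pi} and $\nabla g=0$,
there are $1$-forms $\alpha^i_j$ and~$\beta_i$ such that
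\begin{equation}\label{eq:LC}
\nabla X_i=\alpha^j_i\,X_j+\epsilon_{ijk}\,\omega^k\,Y^j,\qquad
\nabla Y^i=-\alpha^i_j\,Y^j+\epsilon^{ijk}\beta_j\,X_k.
\end{equation}
Put $\eta_i=\epsilon_{ijk}\,\omega^j\w\omega^k$. Because $\nabla$ is
torsion-free,
\begin{equation}\label{eq:first}
\d\theta_i=\alpha^j_i\w\theta_j+\eta_i,\qquad
\d\omega^i=-\alpha^i_j\w\omega^j-\epsilon^{ijk}\beta_j\w\theta_k.
\end{equation}

\begin{lemma}\label{lem:trace}
The $1$-form $t=\alpha^i_i$ vanishes.
\end{lemma}

\begin{proof}
Put $\kappa=\beta_k\w\omega^k$ and, as in~\cite{Bryant},
$A^i_j=\d\alpha^i_j+\alpha^i_k\w\alpha^k_j+2\,\omega^i\w\beta_j$.
From~\eqref{eq:first},
\[
\d\eta_i=\alpha^j_i\w\eta_j-t\w\eta_i
          +2\,\kappa\w\theta_i+2\,\omega^j\w\beta_i\w\theta_j.
\]
Write $\equiv$ for congruence modulo $\theta_1,\theta_2,\theta_3$. The
exterior derivatives of~\eqref{eq:first} give
\begin{equation}\label{eq:bianchi1}
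(A^j_i+2\,\delta^j_i\,\kappa)\w\theta_j=t\w\eta_i,\qquad
A^i_j\w\omega^j\equiv0.
\end{equation}
The first equation implies $t\w\eta_i\equiv0$, so $t=t^j\theta_j$ for
some functions~$t^j$. The same equation then implies
\[
A^j_i+2\,\delta^j_i\,\kappa\equiv t^j\eta_i.
\]
Take the trace. Since $A^i_i=\d t-2\kappa\equiv t^i\eta_i-2\kappa$, the
result is $4\kappa\equiv0$. The second equation of~\eqref{eq:bianchi1}
now reads
$0\equiv t^i\,\eta_j\w\omega^j=6\,t^i\,\omega^1\w\omega^2\w\omega^3$.
\end{proof}

\subsection{The twistor and the conformal structure}
A \emph{unit twistor} of a spinor bundle~$V$ is a parallel section
$s=(\chi,\lambda)$ of~$\bbT$ with $Q(s)=1$. Isomorphisms of spinor
bundles on~$M$ are required to induce the identity on~$TM$.

\begin{proposition}\label{prop:twistor}
If $s=(\chi,\lambda)$ is a unit twistor of~$V$, then $D=\chi\w V$ is
nondegenerate, and the metrics defined by the scales of~$V$ are the
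$2$-adapted metrics of~$D$. Every nondegenerate~$D$ comes from such a
pair~$(V,s)$, which is unique up to a unique isomorphism.

In particular, the $2$-adapted metrics form one conformal class. It
depends on two derivatives of~$D$.
\end{proposition}

\begin{proof}
Let $(V,s)$ be given. The formula
$\mu(\chi\w u,\chi\w v,\chi\w w)=\nu(\chi\w u\w v\w w)$ matches scales
with local volume forms on~$D$. Fix a scale. Since $\lambda(\chi)=1$,
the tangent bundle is the sum of the null subbundles $D$ and
$E=\Lambda^2(\ker\lambda)$. By~\eqref{eq:twistor},
$\nabla_{\chi\w w}\chi=w$ for $w\in\ker\lambda$, and $\nabla_Z\chi=0$
for $Z\in E$. So $\chi\w\nabla_Z\chi$ is the $D$-component~$Z_D$ of~$Z$.
For $X=\chi\w u$ and $Y=\chi\w v$, this gives
\[
g(\nabla_ZX,Y)=\nu(\nabla_Z\chi\w u\w\chi\w v)=\mu(Z_D,X,Y).
\]
Taking $Z$ in~$D$ and skewsymmetrizing in $Z$ and~$X$
yields~\eqref{eq:adapted}. Hence $D$ is nondegenerate and $g$ is
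$1$-adapted. Moreover $\ker\Pi=E$, so $g$ is $2$-adapted.

Conversely, let $D$ be given, and take $g$, $X_i$, $Y^i$ as
in~\eqref{eq:LC}. Over their domain, let $V$ be the trivial bundle with
frame~$e_a$ and dual frame~$e^a$, and set
\begin{equation}\label{eq:frame}
e_0\w e_i=X_i,\qquad e_j\w e_k=\epsilon_{ijk}Y^i.
\end{equation}
The scale $e^0\w e^1\w e^2\w e^3$ defines~$g$. Consider the connection
\[
\nabla e_0=\omega^i\,e_i,\qquad \nabla e_i=\beta_i\,e_0+\alpha^j_i\,e_j.
\]
On $\Lambda^2V$ it induces~\eqref{eq:LC}, with the additional term
$t\,Y^i$ in~$\nabla Y^i$. By Lemma~\ref{lem:trace} it is therefore the
Levi-Civita connection. The formula for $\nabla e_0$ is the twistor
equation for $s=(e_0,e^0)$, so $s$ is a unit twistor that induces~$D$.

Any pair inducing~$D$ is locally isomorphic to this one. To see this,
use the scale that matches~$\mu$, put $e_0=\chi$, and define
$e_i\in\ker\lambda$ by $\chi\w e_i=X_i$. The metric is~$g$ by
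Lemma~\ref{lem:metric}, and $E=\ker\Pi$, so \eqref{eq:frame} holds. An
automorphism of~$V$ that acts trivially on $\Lambda^2V$ is~$\pm1$, and
only $+1$ fixes~$\chi$. Thus the local isomorphisms are unique, and the
local pairs glue.

To count derivatives, start in Lemma~\ref{lem:metric} from the
$1$-adapted metric for which the brackets $[X_j,X_k]$ span a null plane.
It involves one derivative of the~$X_i$, and by~\eqref{eq:koszul} the
correction $-\frac13r$ involves one more.
\end{proof}

\subsection{The Cartan connection}
Give $\bbR^8=\bbR^4\oplus(\bbR^4)^*$ the quadratic form~$Q$, and put
$L=(\bbR^4)^*$ and $s_0=(e_0,e^0)$. On $s_0^\perp$ the form $-Q$ has
type~$(4,3)$, and $N=L\cap s_0^\perp$ is a null $3$-plane.

The group of isometries that fix~$s_0$ and preserve~$L$ is the
stabilizer $H\subset\SO(4,3)$ of~$N$. Indeed, an isometry
preserving~$L$ has determinant~$1$. In the other direction, an element
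of~$H$ acts on the $2$-plane $N^\perp/N$ as an isometry of
determinant~$1$ that fixes the non-null vector~$s_0$. It therefore acts
trivially there, and so preserves~$L$.

Let $(V,s)$ be the pair attached to~$D$. Let $B$ be the set of
isometries $u:\bbR^8\to\bbT_x$, for $x\in M$, such that $u(L)=V_x^*$ and
$u(s_0)=s(x)$. The frames~\eqref{eq:frame} provide local sections, so
$B$ is a principal right $H$-bundle. Let $\gamma$ be the connection form
of~$\cD$ on~$B$, defined by $\cD u=u\gamma$. Since $Q$ and~$s$ are
parallel, $\gamma$ takes values in the annihilator $\euso(4,3)$ of~$s_0$
in $\euso(4,4)$. Its entries can therefore be named as follows:
\begin{gather*}
\gamma=\begin{pmatrix}\Gamma&\Sigma\\T&-{}^t\Gamma\end{pmatrix},\\
\Gamma=\begin{pmatrix}0&\beta_j\\ \omega^i&\alpha^i_j\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}0&\omega^j\\-\omega^i&-\epsilon^{ijk}\theta_k
       \end{pmatrix},\qquad
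T=\begin{pmatrix}0&-\beta_j\\ \beta_i&\epsilon_{ijk}\tau^k\end{pmatrix}.
\end{gather*}
From now on $\theta,\omega,\alpha,\beta,\tau$ denote these forms on~$B$.

\begin{proposition}\label{prop:cartan}
The form $\gamma$ is a Cartan connection. Every equivalence
$(M,D)\to(M',D')$ lifts canonically to an isomorphism
$(B,\gamma)\to(B',\gamma')$, and every such isomorphism is the lift of
exactly one equivalence.
\end{proposition}

\begin{proof}
As a connection form, $\gamma$ is equivariant and reproduces the
generators of~$H$. Each $u\in B$ induces a frame~$e_a$ of $V=\bbT/V^*$
with $e_0=\chi$. By~\eqref{eq:connection}, $\Sigma$ assigns to a tangent
vector of~$B$ the matrix, in this frame, of its projection to
$TM=\Lambda^2V$. A vector annihilated by~$\gamma$ is thus vertical, and
hence zero. Since $\dim B=21$, the form $\gamma$ is a Cartan connection.
Also, the equations $\theta_i=0$ define the preimage of~$D$.

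Equivalences lift by Proposition~\ref{prop:twistor}. An isomorphism
preserves the~$\theta_i$, so it covers an equivalence. It remains to
show that an automorphism covering the identity is trivial. Such an
automorphism is a parallel isometry of~$\bbT$ that fixes~$s$ and
preserves~$V^*$. In a scale it has the form
\[
\begin{pmatrix}G&0\\ \xi&{}^tG^{-1}\end{pmatrix}.
\]
The upper right block of its commutator with~$\cD_Z$ gives
$GZ\,{}^tG=Z$ for all~$Z$. Together with $G\chi=\chi$, this forces
$G=\mathrm{I}$. The upper left block then gives $Z\xi=0$ for all~$Z$, so
$\xi=0$.
\end{proof}

\section{Weyl curvature and flatness}

The curvature~\eqref{eq:curvature} annihilates the parallel section~$s$,
so $C(Z,W)\chi=0$. The products $ZW^\flat$ span $\eugl(V)$, and hence
\begin{equation}\label{eq:annihilate}
\Psi^{pq}_{ab}\,\chi^a=0.
\end{equation}
The map $v\mapsto\chi\w v$ identifies $V/\bbR\chi$ with~$D$. It thereby
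identifies the annihilator of~$\chi$ with~$D^*$, and $\Lambda^4V^*$ with
$\Lambda^3D^*$. Thus the Weyl tensor $\Psi\otimes\nu$ is a section of
\[
\bigl(S^2V\otimes S^2D^*\bigr)_0\otimes\Lambda^3D^*,
\]
where the subscript denotes the trace-free part. This bundle has rank
$60-12=48$.

\begin{definition}[The tensor $\cS$]
Let $\cS$ be the image of $\Psi\otimes\nu$ under the projection
$V\to D$. It is a section of
$\bigl(S^2D\otimes S^2D^*\bigr)_0\otimes\Lambda^3D^*$, which has rank
$36-9=27$.
\end{definition}

Regard the components of $\Psi\otimes\nu$ in the frames~$e_a$ as
functions $\Psi^{pq}_{ab}$ on~$B$. By~\eqref{eq:annihilate}, those with
a lower index~$0$ vanish. Denote the others by
\begin{equation}\label{eq:S}
S^{ik}_{jl}=-\Psi^{ik}_{jl},\qquad
S^i_{jl}=\tfrac12\Psi^{i0}_{jl},\qquad
S_{jl}=\tfrac12\Psi^{00}_{jl}.
\end{equation}
These arrays are trace-free, symmetric in their upper indices, and
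symmetric in their lower indices. The first of them represents~$-\cS$.

\begin{proposition}\label{prop:weyl}
The connection $\gamma$ satisfies
\begin{equation}\label{eq:structure}
\begin{aligned}
\d\theta_i&=-\alpha^k_k\w\theta_i+\alpha^j_i\w\theta_j
            +\epsilon_{ijk}\,\omega^j\w\omega^k,\\
\d\omega^i&=-\alpha^i_j\w\omega^j-\epsilon^{ijk}\beta_j\w\theta_k,\\
\d\alpha^i_j&=-\alpha^i_k\w\alpha^k_j-2\,\omega^i\w\beta_j
            +\delta^i_j\,\tau^k\w\theta_k-\tau^i\w\theta_j\\
  &\qquad+S^{ik}_{jl}\,\theta_k\w\omega^l
         +S^i_{jl}\,\epsilon^{lkm}\theta_k\w\theta_m,\\
\d\beta_j&=\alpha^k_j\w\beta_k+\epsilon_{jkl}\,\tau^k\w\omega^l
         -2S^k_{jl}\,\theta_k\w\omega^l
         +S_{jl}\,\epsilon^{lkm}\theta_k\w\theta_m.
\end{aligned}
\end{equation}
Thus the tensor $\cS^+=(S^{ik}_{jl},S^i_{jl},S_{jl})$ formed by the
curvature coefficients in these equations is, through~\eqref{eq:S}, the
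Weyl tensor.
\end{proposition}

\begin{proof}
By \eqref{eq:curvature} and~\eqref{eq:weyl}, the upper blocks of
$\d\gamma+\gamma\w\gamma$ are
\[
\d\Sigma+\Gamma\w\Sigma-\Sigma\w{}^t\Gamma=0,\qquad
(\d\Gamma+\Gamma\w\Gamma+\Sigma\w T)^p_a
   =\tfrac12\Psi^{pq}_{ab}\,(\Sigma\w\Sigma^\flat)^b_q.
\]
Here $\Sigma^\flat_{i0}=\theta_i$ and
$\Sigma^\flat_{ij}=\epsilon_{ijk}\omega^k$, so
\[
(\Sigma\w\Sigma^\flat)^l_k
   =-2\,\theta_k\w\omega^l+\delta^l_k\,\theta_m\w\omega^m,\qquad
(\Sigma\w\Sigma^\flat)^l_0=\epsilon^{lkm}\theta_k\w\theta_m.
\]
The equations~\eqref{eq:structure} are the entries of these two blocks.
\end{proof}

\begin{remark}[Comparison with Bryant's coframing]
The equations~\eqref{eq:structure}, with the stated symmetry and trace
conditions, are those that single out the canonical coframing
in~\cite[\S2]{Bryant}. The conformal class is that of
$\theta_i\circ\omega^i$. So the objects constructed here are Bryant's,
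apart from an immaterial sign in~$\cS$.
\end{remark}

The flatness criterion uses the second Bianchi identity. Write
$\nabla_{ab}$ for the covariant derivative in the direction
$e_a\w e_b$. For every spinor bundle and every scale,
\begin{equation}\label{eq:bianchi2}
\nabla_{aq}\Psi^{pq}_{bc}+\nabla_{bq}\Psi^{pq}_{ca}
   +\nabla_{cq}\Psi^{pq}_{ab}=0.
\end{equation}
To check this form of the identity, take any unimodular frame and put
$Z_i=e_0\w e_i$. The upper left block of the Bianchi identity for~$\cD$,
applied to~$e_0$, is
\[
\sum_{\text{cyclic}}\bigl((\nabla_{Z_1}C)(Z_2,Z_3)\,e_0
     +Z_1K(Z_2,Z_3)\,e_0\bigr)=0.
\]
Since $Z_1\xi\,e_0=-\xi(Z_1)\,e_0$ for any covector~$\xi$, and $P$ is
symmetric, the terms in~$K$ cancel. By~\eqref{eq:weyl},
$C(Z_2,Z_3)^p_a=-\Psi^{p1}_{a0}$, so what remains is
$\nabla_{0q}\Psi^{pq}_{00}=0$. As $e_0$ is an arbitrary nonzero vector,
\eqref{eq:bianchi2} follows by polarization.

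\begin{proposition}\label{prop:flat}
The following are equivalent.
\begin{itemize}
\item[(a)] $\cS$ vanishes identically.
\item[(b)] The Weyl tensor $\cS^+$ vanishes identically.
\item[(c)] $\d\gamma+\gamma\w\gamma=0$.
\item[(d)] Every point is the center of coordinates $(x^i,y_i)$ in which
$D$ is given by $\d y_i+\epsilon_{ijk}\,x^j\,\d x^k=0$.
\item[(e)] $D$ is locally equivalent to the invariant $3$-plane field on
$\SO(4,3)/H$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (c) implies~(b), and (b) implies~(a).

To prove that (a) implies~(b), fix a scale. The twistor equation reads
$\nabla_{ab}\chi^c=\lambda_a\delta^c_b-\lambda_b\delta^c_a$.
Differentiating~\eqref{eq:annihilate} therefore gives
$\chi^a\nabla_{bq}\Psi^{pq}_{ca}=\lambda_q\Psi^{pq}_{bc}$. Put
$\partial_q=\chi^a\nabla_{aq}$. The contraction of~\eqref{eq:bianchi2}
with~$\chi^a$ is then
\begin{equation}\label{eq:key}
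(\partial_q+2\lambda_q)\,\Psi^{pq}_{bc}=0.
\end{equation}
Suppress the indices $b,c$. Since $\chi^q\partial_q=0$ and
$\partial_q\chi^p=\delta^p_q-\lambda_q\chi^p$, every field~$U^p$
satisfies
\[
(\partial_q+2\lambda_q)(\chi^qU^p)=5U^p,\qquad
(\partial_q+2\lambda_q)(\chi^pU^q)\equiv U^p\mod\chi^p.
\]
Condition~(a) says that $\Psi^{pq}=\chi^pU^q+\chi^qU^p$ for some~$U$.
By~\eqref{eq:key}, $6U^p$ is a multiple of~$\chi^p$. But then
$\Psi^{pq}=2\chi^qU^p$, and \eqref{eq:key} gives $10\,U^p=0$. This
proves~(b).

Assume~(b). By the Weyl--Schouten theorem~\cite[Chapter~1]{Besse}, a
metric with vanishing Weyl tensor in dimension at least~$4$ is locally
conformally flat. In a flat scale $R$ and~$P$ vanish, which proves~(c),
and $\lambda$ is parallel. Choose a parallel frame~$e_a$ with
$e^0=\lambda$ and with $e_0=\chi$ at the given point. Take affine
coordinates centered there such that
\[
\partial/\partial x^i=e_0\w e_i,\qquad
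\partial/\partial y_i=-\tfrac12\epsilon^{ijk}\,e_j\w e_k.
\]
The twistor equation integrates to $\chi=e_0+x^je_j$. So $D$ is spanned
by the fields
$\chi\w e_k=\partial/\partial x^k-\epsilon_{ijk}\,x^j\,
\partial/\partial y_i$, which proves~(d). Conversely, these formulae
define a unit twistor on flat space that induces the plane field in~(d).
Hence (d) implies~(b), by the uniqueness in
Proposition~\ref{prop:twistor}.

Finally, a flat Cartan connection is locally the Maurer--Cartan form, so
(c) implies~(e). In particular, the homogeneous plane field has the
form~(d) near one point, and hence near every point. Thus (e)
implies~(d).
\end{proof}

The consequences for symmetries drawn in~\cite{Bryant} follow in the
usual way.

\begin{corollary}[Symmetries]
If $\cS=0$, the infinitesimal symmetries of~$D$ on a $1$-connected open
set form a Lie algebra isomorphic to $\euso(4,3)$. If $M$ is connected,
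then $\dim\Aut(M,D)\le21$, and equality forces $\cS=0$.
\end{corollary}

\begin{proof}
Infinitesimal symmetries correspond to $H$-invariant vector
fields~$\zeta$ on~$B$ that preserve~$\gamma$. When $\gamma$ is flat,
this condition says that $\gamma(\zeta)$ is a parallel section of the
flat bundle $\euso(s^\perp)$. This proves the first claim.

The automorphisms of a coframing on a connected manifold form a Lie
group that acts freely~\cite[Theorem~I.3.2]{Kobayashi}, and $B$ has at
most two components. This gives the bound. If equality holds, the orbits
in~$B$ are open, so the functions $S^{ik}_{jl}$ are locally constant.
Multiplying $e_1,e_2,e_3$ by $z>0$ multiplies these functions by~$z^3$,
so they vanish.
\end{proof}

\section{The reduction to
\texorpdfstring{$\euspin(4,3)$}{spin(4,3)}}

The subalgebra $\euspin(4,3)\subset\euso(4,4)$ is the annihilator of a
non-null half-spinor. Say that a conformal Cartan connection
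\emph{reduces to $\euspin(4,3)$} if its adjoint bundle has a parallel
subbundle~$\euk$ whose fibers are subalgebras of this kind. A reduction
to a $\euspin(4,3)$-valued Cartan connection on a principal subbundle
provides such a~$\euk$.

\begin{proposition}\label{prop:spin}
For every nondegenerate~$D$, the bundle~$B$ embeds in the conformal
Cartan bundle, and the conformal Cartan connection pulls back
to~$\gamma$, with values in $\euspin(4,3)$. Conversely, every split
conformal structure on~$M$ whose Cartan connection reduces to
$\euspin(4,3)$ is that of a nondegenerate $3$-plane field on~$M$.
\end{proposition}

\begin{proof}
By \S\ref{ssec:spinors}, the isometries $u:\bbR^8\to\bbT_x$ with
$u(L)=V^*_x$, taken up to sign, form an open subbundle of the conformal
Cartan bundle. On it, the Cartan connection is the connection form
of~$\cD$. At most one of $\pm u$ lies in~$B$, and $\gamma$ annihilates
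the non-null half-spinor~$s_0$. This proves the first statement.

Conversely, let $\euk$ be given, and choose a spinor bundle~$V$ locally.
Replacing $V$ by~$V^*$ exchanges the two half-spin representations, so
one may assume that $\euk$ annihilates a non-null line in~$\bbT$. This
line is unique, hence parallel, and it is spanned by a parallel section
$s=(\chi,\lambda)$ with $Q(s)=\pm1$. By~\eqref{eq:connection}, changing
the sign of the isomorphism $\Lambda^2V\simeq TM$ replaces $\lambda$
by~$-\lambda$. So one may assume that $Q(s)=1$.
Proposition~\ref{prop:twistor} shows that $D=\chi\w V$ is nondegenerate
and induces the given conformal structure.

It remains to see that these local plane fields agree. A covector~$\xi$,
regarded as an element of the adjoint bundle, sends $s$ to
$(0,\xi\chi)$. It therefore lies in~$\euk$ exactly when it annihilates
$\chi\w V$. Thus $D$ is the annihilator of $\euk\cap T^*M$ (compare the
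holonomy distribution of~\cite{LL}), and this description involves no
choices.
\end{proof}

\end{document}
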